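# Optimal error suppression in multicomponent cat codes with passive optics and inefficient detectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photon subtraction and teleamplification, followed by an ideal recovery, are known to protect a four-component cat qubit of amplitude 2 with a worst-case fidelity of 93.5% and a success probability of 3.42%, at 10% channel loss and 95% detector efficiency. We improve both figures and determine how far passive optics can go. First, we give a three-detector scheme that uses the channel once and needs no ideal recovery. It reaches 97.9% fidelity at 3.9% success probability, or 95.3% at 16.2%. Second, we characterize all passive protocols, with arbitrary ancillas, feed-forward and any number of modes. For channel transmittance $\gamma$ and detector efficiency $\eta$, they can approximate exactly those operations that begin with a pure-loss channel of transmittance $\max(\gamma,\eta)$. This gives closed-form upper and lower bounds on the optimal trade-off for every multicomponent cat code. At the parameters above, the optimal fidelity lies between 98.15% and 98.26% with unit success probability, and between 99.32% and 99.34% at any success probability up to 15.5%. The three-detector scheme approaches the latter value in the limit of strong attenuation.

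## 1. Introduction

Photon loss destroys superpositions of coherent states at a rate that grows with their energy. Multicomponent cat codes [2,3] correct the loss of a few photons, but they fail when the mean number lost is appreciable. Noiseless loss suppression [4] lowers this number by attenuating the state before the channel and amplifying it afterwards, at the price of a reduced success probability.

Shringarpure, Teo and Jeong [1] combined the two ideas, using multiphoton subtraction as the attenuator and teleamplification [5] as the amplifier. They took the inefficiency of the heralding detectors into account and assumed an ideal final recovery. For amplitude $\alpha=2$, channel transmittance $\gamma=0.9$ and detector efficiency $\eta=0.95$, they found a worst-case fidelity above 93.5% at a minimum success probability of about 3.42%. We call these parameters the *benchmark*.

Related work has taken several directions. Teleportation-based correction of four-component cats was introduced in Refs. [6,7] and extended to higher orders in Ref. [8], and the underlying Bell measurement was studied under loss in Ref. [9]. Linear-optical noise mitigation and suppression for general bosonic codes were developed in Ref. [10]. Conditional rotations with qubit ancillas also suppress noise [11], but they require a nonlinear interaction. It is further known that some loss syndromes are more reliable than others [12], and that a heralded loss can leave a three times smaller error than no heralded loss [13]. To our knowledge, the best performance allowed by passive optics and inefficient detectors has not been determined.

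Here we answer this question. We first combine the subtraction of Ref. [1], the circuit of Ref. [6] and the syndrome selection of Refs. [12,13]. A heralding rule on the three photon counts reveals the parities of the photon numbers lost from the signal and from the resource *separately*. The resulting scheme improves on Ref. [1] in fidelity and success probability at once.

We then optimize over all passive protocols. The upper bound rests on the familiar fact that uniform loss commutes with linear optics [14,15]. The main new ingredient is a matching construction: a deterministic teleporter whose resource may suffer any fixed loss, and whose only residual noise is one pass of the input through the detector loss. It splits the input among many single-photon teleporters, as Andersen and Ralph did [16], and it uses weakly excited pairs, as heralded entanglement generation does [17].

Section 2 fixes the notation. Section 3 presents the single-use scheme, and Sec. 4 solves the general optimization. Section 5 evaluates the formulas at the benchmark, and Sec. 6 discusses their scope.

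## 2. Preliminaries

### 2.1 Photon loss and inefficient detection

The loss channel $\mathcal E_t$ of transmittance $t$ is defined by the dilation $|\beta\rangle\mapsto|\sqrt t\,\beta\rangle|\sqrt{1-t}\,\beta\rangle_{\rm env}$ on coherent states. It obeys $\mathcal E_t\circ\mathcal E_{t'}=\mathcal E_{tt'}$. The same loss on every mode commutes with any passive network, that is, any network of beamsplitters and phase shifters.

A detector of efficiency $\eta$ is $\mathcal E_\eta$ followed by an ideal measurement. We take $0<\gamma,\eta<1$. As in Ref. [1], resource states and local optics are ideal and dark counts are neglected.

### 2.2 Multicomponent cat codes

Consider $2K$ components, and let $u=e^{i\pi/K}$ and $\pi_y(n)=e^{-y}y^n/n!$. Define

$$
w_m(y)=\sum_{n\equiv m\ ({\rm mod}\ 2K)}\pi_y(n),\qquad
\sigma_m=w_m+w_{m+K},\qquad
\epsilon_m=\frac{\min(w_m,w_{m+K})}{\sigma_m}. \tag{1}
$$

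The indices of $w$ are taken modulo $2K$, and those of $\sigma$ and $\epsilon$ modulo $K$. The orthonormal cat states are

$$
|m;y\rangle=\frac{1}{2K\sqrt{w_m(y)}}\sum_{j=0}^{2K-1}u^{-jm}\,|\sqrt y\,u^j\rangle . \tag{2}
$$

The code is spanned by $|+\rangle=|0;\alpha^2\rangle$ and $|-\rangle=|K;\alpha^2\rangle$. We write $W_+=w_0(\alpha^2)$, $W_-=w_K(\alpha^2)$ and $W_{\max}=\max W_\pm$. The Pauli operators $X$ and $Z$ refer to the basis $|0_L\rangle,|1_L\rangle=(|+\rangle\pm|-\rangle)/\sqrt2$, so $Z$ exchanges $|+\rangle$ and $|-\rangle$.

For $K=2$ this is the encoding on which Ref. [1] optimizes its recovery. In that case

$$
\begin{aligned}
&w_{0,2}(y)=\tfrac12e^{-y}(\cosh y\pm\cos y),\qquad w_{1,3}(y)=\tfrac12e^{-y}(\sinh y\pm\sin y),\\
&\sigma_{0,1}(y)=\frac{1\pm e^{-2y}}2,\qquad
\epsilon_0(y)=\frac12-\frac{|\cos y|}{2\cosh y},\qquad
\epsilon_1(y)=\frac12-\frac{|\sin y|}{2\sinh y}.
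\end{aligned}\tag{3}
$$

For small $y$, $\epsilon_0\simeq y^2/2$ and $\epsilon_1\simeq y^2/6$, which is the factor of three noted in Ref. [13].

Apply the dilation of $\mathcal E_t$ to Eq. (2), and expand both output modes with $|\sqrt y\,u^j\rangle=\sum_m u^{jm}\sqrt{w_m(y)}\,|m;y\rangle$. This shows that $\mathcal E_t$ acts on the code through $2K$ Kraus operators,

$$
L_l|m;\alpha^2\rangle=\sqrt{\frac{w_l(\lambda)\,w_{m-l}(z)}{w_m(\alpha^2)}}\;|m-l;z\rangle,\qquad \lambda=(1-t)\alpha^2,\quad z=t\alpha^2 . \tag{4}
$$

### 2.3 Passive protocols and figures of merit

In a *passive protocol*, the sender starts with the input mode and proceeds in finitely many steps. In each step she may do one of the following:

- take in ancilla modes in an arbitrary state, possibly entangled with the receiver or supplied by him;
- apply a passive network;
- measure modes with detectors of efficiency $\eta$;
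- send modes through the channel $\mathcal E_\gamma$.

Discarding a mode counts as sending it and having it ignored. Classical communication and feed-forward are free. The receiver is unrestricted, decides whether to accept, and holds the output. The scheme of Ref. [1], including its ideal recovery, is passive in this sense.

Let $\mathcal M$ be the trace-nonincreasing map describing acceptance, with known Pauli corrections applied. Following Ref. [1], we minimize over pure code states $\psi$:

$$
P_{\rm s}=\min_\psi{\rm tr}\,\mathcal M(\psi),\qquad
\mathcal F_{\rm w}=\min_\psi\frac{\langle\psi|\mathcal M(\psi)|\psi\rangle}{{\rm tr}\,\mathcal M(\psi)} . \tag{5}
$$

A pair $(F,P)$ is *attainable* if, for every $\delta>0$, some passive protocol has $\mathcal F_{\rm w}\ge F-\delta$ and $P_{\rm s}\ge P-\delta$.

One family of maps will appear repeatedly:

$$
\mathcal N_\epsilon(\rho)=(1-\epsilon)D\rho D+\epsilon\,ZD\rho DZ,\qquad D=\sum_\pm W_\pm^{-1/2}|\pm\rangle\langle\pm| . \tag{6}
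$$

If $\mathcal M=\Omega\,\mathcal N_\epsilon$ for a constant $\Omega$, then

$$
P_{\rm s}=\frac{\Omega}{W_{\max}},\qquad \mathcal F_{\rm w}\ge\kappa(1-\epsilon),\qquad \kappa=\frac{4\sqrt{W_+W_-}}{(\sqrt{W_+}+\sqrt{W_-})^2}. \tag{7}
$$

To see this, note that the trace is $\Omega\langle D^2\rangle$ and the fidelity is at least $(1-\epsilon)\langle D\rangle^2/\langle D^2\rangle$. With $d_\pm=W_\pm^{-1/2}$, we have

$$\langle D^2\rangle=(d_++d_-)\langle D\rangle-d_+d_-\le\frac{(d_++d_-)^2}{4d_+d_-}\langle D\rangle^2=\frac{\langle D\rangle^2}{\kappa}.$$

For $K=2$ and $\alpha=2$, $1-\kappa\approx1.43\times10^{-4}$.

## 3. Error suppression with a single use of the channel

### 3.1 Setup

Take $K=2$. The sender passes the qubit through a beamsplitter of transmittance $T$ and counts $n$ photons in the reflected port. The transmitted mode enters the channel and arrives with amplitude $b=\sqrt{\gamma T}\,\alpha$.

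The receiver holds the resource

$$
|\Phi\rangle=\frac{1}{\sqrt{8\sigma_0(b^2)}}\sum_{k=0}^3|b\,i^k\rangle\,|(k\bmod 2)_L\rangle . \tag{8}
$$

This is a cat Bell state of the kind used in Refs. [6,8], with one weak arm and one arm at the full amplitude $\alpha$. He mixes the weak arm with the signal on a balanced beamsplitter and counts $n_1$ and $n_2$ photons at its outputs. He keeps the second arm if

$$
n_1,n_2\ge1\quad\text{and}\quad n_1\equiv n_2\pmod 4 . \tag{9}
$$

With $r=n\bmod2$, the Pauli correction is $XZ^{(n+r+n_1+n_2)/2}$. It can be tracked classically, as is usual in telecorrection, and no other recovery is applied. The receiver may accept both values of $r$, or only $r=1$.

Reference [6] observed that the congruence in Eq. (9) holds automatically, in the absence of loss, whenever both detectors fire. We use it here as a test for loss from the resource.

### 3.2 The heralded map

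Move the loss of the receiver's two detectors in front of his beamsplitter. The relevant mean photon numbers are

$$
\nu=\eta(1-T)\alpha^2,\qquad x=\eta b^2,\qquad \lambda_1=\alpha^2-\nu-x,\qquad \lambda_2=(1-\eta)b^2 . \tag{10}
$$

Here $\nu$ is detected at the sender, and $x$ reaches the receiver's beamsplitter from each side. The amounts $\lambda_1$ and $\lambda_2$ are lost from the signal and the resource, respectively. We assume $\lambda_1,\lambda_2\le\pi/2$, so that $\epsilon_r=w_{r+2}/\sigma_r$ at both arguments. Let $l_1$ and $l_2$ be the numbers of photons lost.

Write the input as $|\psi\rangle=\sum_jc_j|\alpha i^j\rangle$ with $c_{j+2}=c_j$. Equation (2) gives

$$
c_0|0_L\rangle+c_1|1_L\rangle=D|\psi\rangle/\sqrt8 . \tag{11}
$$

For input component $j$ and resource component $k$, the receiver's detectors see the amplitudes $\sqrt{x/2}\,(i^j\pm i^k)$. Both can fire only if $j=k+d$ with $d=\pm1$. The amplitudes are then $\sqrt x\,i^k\omega^d$ and $\sqrt x\,i^k\omega^{3d}$, where $\omega=e^{i\pi/4}$.

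Projecting onto $(n,n_1,n_2,l_1,l_2)$ therefore leaves the output

$$
\sqrt{\frac{\Pi}{8\sigma_0(b^2)}}\;\sum_{k=0}^3c_{k+1}\,i^{kL}\,|(k\bmod2)_L\rangle\sum_{d=\pm1}i^{d(n+l_1)}\omega^{d(n_1+3n_2)}, \tag{12}
$$

where $L=n+n_1+n_2+l_1+l_2$ and $\Pi=\pi_\nu(n)\pi_x(n_1)\pi_x(n_2)\pi_{\lambda_1}(l_1)\pi_{\lambda_2}(l_2)$.

Under Eq. (9), $n_1+3n_2$ is a multiple of 4, so the power of $\omega$ is a sign independent of $d$. The sum over $d$ then equals $\pm2$ if $n+l_1$ is even, and vanishes otherwise. The sum over $k$ equals $2Z^{L/2}X(c_0|0_L\rangle+c_1|1_L\rangle)$ if $L$ is even, and vanishes otherwise. An accepted outcome thus certifies that

$$
l_1\equiv r\pmod2\qquad\text{and}\qquad l_2\equiv0\pmod 2 . \tag{13}
$$

By Eq. (11), the Kraus operator after the Pauli correction is

$$\pm\sqrt{\Pi/4\sigma_0(b^2)}\;Z^{(l_1-r+l_2)/2}D .$$

It contains an error when exactly one of $l_1-r$ and $l_2$ is 2 modulo 4. Summing the Poisson weights gives the following.

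**Result 1.** The outcomes with $n\bmod 2=r$ herald the map $\Omega_r\,\mathcal N_{e_r}$, where

$$
\begin{aligned}
e_r&=\epsilon_r(\lambda_1)+\epsilon_0(\lambda_2)-2\epsilon_r(\lambda_1)\epsilon_0(\lambda_2),\\
\Omega_r&=\frac{Q(x)\,\sigma_r(\nu)\,\sigma_r(\lambda_1)\,\sigma_0(\lambda_2)}{4\sigma_0(b^2)},\\
Q(x)&=[w_0(x)-e^{-x}]^2+w_1(x)^2+w_2(x)^2+w_3(x)^2 .
\end{aligned}\tag{14}
$$

The fidelity and success probability follow from Eq. (7). Accepting both values of $r$ gives $\Omega=\Omega_0+\Omega_1$ and $\epsilon=(\Omega_0e_0+\Omega_1e_1)/\Omega$.

Accepting only odd $n$ gives $e_1\simeq\lambda_1^2/6+\lambda_2^2/2$. A deterministic recovery after a total loss $\lambda_1+\lambda_2$ would instead have an error near $(\lambda_1+\lambda_2)^2/2$. As $T\to0$, $e_1$ tends to $\epsilon_1((1-\eta)\alpha^2)$. We show next that for $\eta\ge\gamma$ no passive protocol has a smaller infidelity than this limit.

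## 4. Optimizing over all passive protocols

Let $\tau=\max(\gamma,\eta)$. The following statement holds for any single-mode code of finite dimension with finite $\langle\hat n^2\rangle$.

**Result 2.** The accepted map of every passive protocol has the form $\Lambda\circ\mathcal E_\tau$, with $\Lambda$ completely positive and trace-nonincreasing. Conversely, every such map is a limit of passive protocols, uniformly on the code. If $\Lambda$ is trace-preserving, these protocols can be chosen to accept always.

We prove the two directions in Secs. 4.1 and 4.2.

### 4.1 One pass of loss is unavoidable

Every mode leaves the sender through either $\mathcal E_\eta=\mathcal E_{\eta/\tau}\circ\mathcal E_\tau$ or $\mathcal E_\gamma=\mathcal E_{\gamma/\tau}\circ\mathcal E_\tau$. Define a modified protocol in which each mode, including the input, suffers $\mathcal E_\tau$ when it *enters* her laboratory. On leaving, it suffers only $\mathcal E_{\eta/\tau}$ or $\mathcal E_{\gamma/\tau}$.

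We claim that the following holds at every step and for every classical history. The unnormalized state of the modified protocol equals that of the original one, with $\mathcal E_\tau$ applied to each mode the sender currently holds.

This is true initially, and it remains true when a mode enters. A passive network preserves it, because uniform loss commutes with the network. The exit of a mode preserves it by the factorizations above. The receiver's operations preserve it because they act on other systems.

At the end the sender holds no modes, so the two protocols have the same output. The modified protocol begins by applying $\mathcal E_\tau$ to the input, and everything that follows defines $\Lambda$.

### 4.2 One pass of loss is sufficient

If $\gamma\ge\eta$, the sender transmits the input directly and the receiver applies $\Lambda$. Otherwise, it suffices to approximate $\mathcal E_\eta$ deterministically, since the receiver can then apply $\Lambda$.

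The receiver prepares $M$ independent pairs

$$
\sqrt{1-q}\,|0\rangle_c|0\rangle_f+\sqrt q\,|1\rangle_c|1\rangle_f , \tag{15}
$$

where $c$ is an optical mode and $f$ is a *flag* qubit that he keeps. He sends the modes $c$ to the sender through the lossy channel. She splits her input equally among $M$ slots. In each slot she mixes her share with one mode $c$ on a balanced beamsplitter, and counts the photons in both ports.

Moving the detector loss upstream replaces the input $\rho$ by $\mathcal E_\eta(\rho)$ and makes the detectors ideal. With $t=\gamma\eta$ and an environment mode $e$, each pair becomes

$$
\sqrt{1-q}\,|0,0,0\rangle_{cfe}+\sqrt{qt}\,|1,1,0\rangle_{cfe}+\sqrt{q(1-t)}\,|0,1,1\rangle_{cfe}. \tag{16}
$$

Two kinds of slot matter.

*No photon is counted.* The input share was empty, and $fe$ is left in a fixed vector of squared norm $1-qt$. This vector does not depend on the input, and the receiver discards the flag. A resource photon lost in such a slot is therefore harmless.

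*One photon is counted, in port $\pm$.* On the branch where $e$ is empty, the input share is mapped to the flag by

$$
\sqrt{(1-q)/2}\;|0\rangle_f\langle1|\;\pm\;\sqrt{qt/2}\;|1\rangle_f\langle0| . \tag{17}
$$

The receiver removes the sign with a phase flip on the flag.

Suppose that $N$ slots count one photon and the others count none. The split Fock state $|n\rangle$ has amplitude $\sqrt{n!/M^n}$ on each configuration with one photon in each of $n$ distinct slots. Hence $|n\rangle$ is mapped to the Dicke state of the $N$ retained flags, namely the normalized uniform superposition of strings with $n$ zeros. Its amplitude is

$$
(1-qt)^{(M-N)/2}\,2^{-N/2}\,(1-q)^{n/2}(qt)^{(N-n)/2}\sqrt{\frac{n!}{M^n}\binom Nn}. \tag{18}
$$

The receiver maps this Dicke state back to $|n\rangle$. On the orthogonal complement of the Dicke states, and for all other count records, he outputs a fixed state.

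There are $2^N\binom MN$ records with a given $N$, and all give the same operator. The resulting channel therefore includes the Kraus operators

$$
A_N=\sqrt{B_N}\,\sum_n(1-q)^{n/2}\sqrt{\frac{N^{\underline n}}{\mu^n}}\;|n\rangle\langle n|,\qquad \mu=Mqt . \tag{19}
$$

Here $N^{\underline n}=N(N-1)\cdots(N-n+1)$ and $B_N=\binom MN(qt)^N(1-qt)^{M-N}$.

When $q\to0$ and $\mu\to\infty$, $N$ concentrates at $\mu$ and $A_N/\sqrt{B_N}$ approaches the identity. Appendix A makes this quantitative. The fidelity $f$ of the output with any purification of $\mathcal E_\eta(\rho)$ obeys

$$
1-f\le2q\langle\hat n\rangle+\Big(\frac3{2M}+\frac1{\gamma\eta\,qM}\Big)\langle\hat n^2\rangle , \tag{20}
$$

where the moments are those of $\mathcal E_\eta(\rho)$. The choice $q=M^{-1/2}$ gives $1-f=O(M^{-1/2})$ uniformly on the code, for every $\gamma>0$. This completes the proof of Result 2.

Sending the resource through the channel is also the geometry of Appendix B of Ref. [1], where it was found to perform worse than sending the signal. There, every lost resource photon dephases the qubit. Here, a lost photon matters only if it shares a slot with a detected signal photon, and this becomes rare as $q\to0$.

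### 4.3 Removing the ideal receiver

For $\eta\ge\gamma$ and $\eta>1/2$, the receiver too needs only passive optics, detectors of efficiency $\eta$ and an offline resource. We use two published results.

1. Any circuit of bounded size can be applied to qubits attached to a sufficiently large cluster state, by adaptive single-qubit measurements in the computational or equatorial bases. The output carries a known Pauli byproduct [18].
2. For $\eta>1/2$ and any $\delta>0$, a qubit of a graph state can be replaced by a finite tree of dual-rail photons. Any such measurement, chosen later, can then be performed by adaptive single-photon measurements of efficiency $\eta$, with failure probability at most $\delta$ [19].

We may assume that $\Lambda$ outputs a code state, since replacing any leaked part by a code state cannot lower the fidelity. For each of the finitely many records used above, the receiver's task is then a finite circuit from the flags to one qubit and one acceptance bit.

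Attach the flags to a cluster large enough for all these circuits. Let its output vertex be the cat qubit, and replace all its other qubits, including the flags, by trees. Each pair (15) is a two-vertex graph state up to an invertible operator on $c$, so the second result applies.

The whole state is prepared before the input arrives. If $R$ encoded qubits are measured, the probability of any failure is at most $R\delta$, which can be made arbitrarily small. The output is the desired cat qubit, up to a known Pauli correction.

### 4.4 The trade-off for cat codes

Result 2 reduces the problem to processing the output of Eq. (4), with $\lambda=(1-\tau)\alpha^2$ and $z=\tau\alpha^2$. For each syndrome $s=0,\dots,K-1$, define the weight

$$
p_s=\frac{\sigma_s(\lambda)\,\sigma_{-s}(z)}{\sigma_0(\alpha^2)},\qquad \sum_sp_s=1 . \tag{21}
$$

For $0<P\le1$, define also

$$
\bar\epsilon(P)=\min\Big\{\frac1P\sum_sa_s\epsilon_s(\lambda):\ 0\le a_s\le p_s,\ \sum_sa_s=P\Big\},\qquad
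\theta=\frac{\min_s\epsilon_s(z)}{1-\epsilon_0(\alpha^2)} . \tag{22}
$$

The minimum is found by filling the syndromes in order of increasing $\epsilon_s(\lambda)$. The function $\bar\epsilon$ is continuous and nondecreasing.

**Result 3.** Every passive protocol with $P_{\rm s}\ge P$ has $\mathcal F_{\rm w}\le1-\bar\epsilon(P)$. Conversely, the pair $\big(\kappa[1-\bar\epsilon(P)],\ \theta P\big)$ is attainable.

*Upper bound.* Send $|m;\alpha^2\rangle$, with $m\in\{0,K\}$ drawn with probability $w_m(\alpha^2)/\sigma_0(\alpha^2)$. After acceptance, guess $m$ by testing whether the output is $|+\rangle$. The overall acceptance probability $P'$ is at least $P$. The guess is wrong with conditional probability at most $1-\mathcal F_{\rm w}$.

By Eq. (4), both states reaching $\Lambda$ are diagonal in the basis $|h;z\rangle$. The acceptance and the guess thus depend on $m$ only through the classical label $h$. The joint probability of $m$ and $h$ is

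$$w_{m-h}(\lambda)\,w_h(z)/\sigma_0(\alpha^2).$$

The labels with $h\equiv-s\pmod K$ have total probability $p_s$. Given such a label, the odds on $m$ are $w_s(\lambda):w_{s+K}(\lambda)$, in one order or the other. Any guess is then wrong with probability at least $\epsilon_s(\lambda)$.

Let $a_s\le p_s$ be the probability of having syndrome $s$ and accepting. Then

$$(1-\mathcal F_{\rm w})P'\ge\sum_sa_s\epsilon_s(\lambda)\ge P'\bar\epsilon(P')\ge P'\bar\epsilon(P).$$

*Attainability.* Let $l_s\in\{s,s+K\}$ be the index with the larger $w_l(\lambda)$, and let $a_s$ be optimal in Eq. (22). Give $\Lambda$ the Kraus operators

$$
R_s=\sqrt{g_s}\sum_{m\in\{0,K\}}\frac{|m;\alpha^2\rangle\langle m-l_s;z|}{\sqrt{w_{m-l_s}(z)}},\qquad g_s=\frac{\theta\,a_sW_{\max}}{\sigma_s(\lambda)} . \tag{23}
$$

These operators have orthogonal supports. Since $a_s\le p_s$ and $W_{\max}=\sigma_0(\alpha^2)[1-\epsilon_0(\alpha^2)]$, we have

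$$g_s\le\sigma_{-s}(z)\,\epsilon_{-s}(z)=\min_mw_{m-l_s}(z).$$

Each $R_s$ is therefore a contraction, and $\Lambda$ is trace-nonincreasing.

Equation (4) gives $R_sL_{l_s}=\sqrt{g_sw_{l_s}(\lambda)}\,D$ and $R_sL_{l_s+K}=\sqrt{g_sw_{l_s+K}(\lambda)}\,ZD$. All other products vanish. The accepted map is thus $\theta PW_{\max}\,\mathcal N_{\bar\epsilon(P)}$. Equation (7) and Result 2 complete the proof.

The two bounds merge as $\alpha\to\infty$ at fixed $\lambda$, because $\kappa$ and $\theta$ both tend to 1. For $K=2$ and $\lambda\le\pi/2$, we have $\epsilon_1\le\epsilon_0$, and the upper bound reads

$$
\mathcal F_{\rm w}\le\frac12+\frac{\sin\lambda}{2\sinh\lambda}-\big[\epsilon_0(\lambda)-\epsilon_1(\lambda)\big]\max\Big(0,\,1-\frac{p_1}{P_{\rm s}}\Big),\qquad p_1=\frac{\sinh\lambda\,\sinh z}{\cosh\alpha^2}. \tag{24}
$$

For deterministic operation, replace $R_s$ by $\sum_m|m;\alpha^2\rangle\langle m-l_s;z|$. Define two vectors with components

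$$v^{m}_s=\sqrt{w_{l_s}(\lambda)\,w_{m-l_s}(z)/w_m(\alpha^2)},\qquad m\in\{0,K\}.$$

For an input with $\xi=|\langle+|\psi\rangle|^2$, the error-free branches alone contribute a fidelity $\|\xi v^0+(1-\xi)v^K\|^2$. Expanding the square shows that

$$
F=\min\big(\|v^0\|^2,\ v^0\!\cdot v^K,\ \|v^K\|^2\big) \tag{25}
$$

is attainable with $P_{\rm s}=1$.

## 5. Results

Table 1 lists the performance at the benchmark. The new entries are evaluations of the closed forms above, rounded in the safe direction. Appendix B gives the intermediate values.

**Table 1.** Four-component code with $\alpha=2$, $\gamma=0.9$ and $\eta=0.95$.

| Protocol | Channel uses | Worst-case fidelity | Minimum success probability |
|---|---|---|---|
| Ref. [1], with ideal recovery | one | 93.5% | 3.42% |
| Sec. 3, $T=0.35$, any $n$ | one | ≥ 95.3% | 16.2% |
| Sec. 3, $T=0.35$, odd $n$ | one | ≥ 97.9% | 3.9% |
| Sec. 3, $T=0.10$, odd $n$ | one | ≥ 99.0% | 0.74% |
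| Passive optimum | many | 98.15% to 98.26% | 100% |
| Passive optimum | many | 98.23% to 98.27% | 94.2% |
| Passive optimum | many | 99.32% to 99.34% | any value up to 15.5% |

The value $T=0.35$ is the one used in Ref. [1]. With this same attenuation, the scheme of Sec. 3 lowers the infidelity more than threefold and succeeds more often. Alternatively, it succeeds 4.7 times as often, and every accepted outcome has a fidelity above 94.5%. Neither option uses an ideal recovery.

The scheme also outperforms every method that acts only after the channel. The upper bound of Sec. 4.4 applies to such methods with $\tau$ replaced by $\gamma$. It gives $\mathcal F_{\rm w}\le1-\epsilon_1(0.4)<97.41\%$ at any success probability, even with ideal devices. This covers telecorrection at the receiver [6–9] and postselection on an ideally measured syndrome.

The optimal passive protocols do better still. They reduce the infidelity of Ref. [1] by a factor of 3.5 with no postselection at all. At 4.5 times its success probability, they reduce it by a factor of more than 9. By Sec. 4.3, these figures also require no ideal recovery.

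No passive protocol exceeds 99.34% at the benchmark. As $T\to0$, the single-use scheme comes within $1.5\times10^{-4}$ of the ceiling in Eq. (24). More generally, for $\eta\ge\gamma$ and $\lambda\le\pi/2$, it attains that ceiling exactly in this limit whenever $\cos\alpha^2=0$, since then $\kappa=1$.

## 6. Discussion

We have shown that passive optics with inefficient detectors costs exactly one pass through the weaker of two losses, that of the channel and that of the detectors. All further noise, including the loss suffered by the resource, can be removed. For cat codes this fixes the optimal trade-off up to the explicit factors $\kappa$ and $\theta$. At the benchmark, a circuit with two beamsplitters and three detectors already approaches the highest possible fidelity.

The two constructions have different costs. The scheme of Sec. 3 uses the channel once, but it needs a cat Bell state where Ref. [1] needs a single cat state and an ideal recovery. The construction of Sec. 4 establishes the optimum and is not a near-term proposal. It uses many modes, sent from the receiver to the sender, and Sec. 4.3 needs a large entangled resource. It also relies on the absence of dark counts. We have not determined the best success probability at a given fidelity when the channel is used only once, although Eq. (24) bounds it.

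Our model excludes correction stations inside the channel, such as those of Refs. [6,8]. It also excludes inline squeezing and the conditional rotations of Ref. [11], which do not commute with loss, and we make no claim to outperform schemes that use them. Equation (24) states when such elements become necessary: at the benchmark, no improvement of the ancillas, the feed-forward or the receiver alone can raise the fidelity above 99.34%.

## Appendix A. Convergence of the teleporter

Let $|\Psi\rangle$ purify $\mathcal E_\eta(\rho)$, and let $\varrho_n$ be its photon-number distribution. Let $N$ have the binomial distribution $B_N$, and put $Y_n=N^{\underline n}/\mu^n$. Dropping all Kraus operators other than those of Eq. (19), and then applying Jensen's inequality, gives

$$
f\ge\sum_N\langle\Psi|A_N|\Psi\rangle^2\ge\Big[\sum_n\varrho_n(1-q)^{n/2}\,\mathbb E\sqrt{Y_n}\Big]^2 . \tag{A1}
$$

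The factorial moments are $\mathbb E\,N^{\underline k}=M^{\underline k}(qt)^k\le\mu^k$. In particular,

$$\mathbb E\,Y_n=M^{\underline n}/M^n\ge1-n^2/2M.$$

The identity $(N^{\underline n})^2=\sum_{j=0}^n\binom nj^2j!\,N^{\underline{2n-j}}$ and the bound $\binom nj^2j!\le n^{2j}/j!$ give $\mathbb E\,Y_n^2\le e^{n^2/\mu}$.

Hölder's inequality gives $\mathbb E\,Y_n\le(\mathbb E\sqrt{Y_n})^{2/3}(\mathbb E\,Y_n^2)^{1/3}$. Consequently,

$$
(1-q)^{n/2}\,\mathbb E\sqrt{Y_n}\ \ge\ (1-q)^{n}\Big(\frac{M^{\underline n}}{M^n}\Big)^{3/2}e^{-n^2/2\mu}\ \ge\ 1-nq-\frac{3n^2}{4M}-\frac{n^2}{2\mu}. \tag{A2}
$$

The last step uses that the three factors lie in $[0,1]$, so the deficit of their product from 1 is at most the sum of their deficits. Inserting Eq. (A2) into Eq. (A1) and using $a^2\ge2a-1$ yields Eq. (20).

The trace distance from the ideal output is at most $\sqrt{1-f}$, and applying $\Lambda$ cannot increase it. Both quantities in Eq. (5) therefore converge whenever the limiting $P_{\rm s}$ is positive.

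## Appendix B. Values at the benchmark

For $\alpha^2=4$, Eq. (3) gives $W_+=0.24410$, $W_-=0.25607$ and $\kappa=0.999857$. The quantities in Eqs. (10) and (14) are as follows.

| | $T=0.35$ | $T=0.10$ |
|---|---|---|
| $\nu,\ b^2,\ x$ | 2.47, 1.26, 1.197 | 3.42, 0.36, 0.342 |
| $\lambda_1,\ \lambda_2$ | 0.333, 0.063 | 0.238, 0.018 |
| $Q(x)$ | 0.19082 | 0.06078 |
| $\sigma_1(\nu),\ \sigma_1(\lambda_1)$ | 0.49642, 0.24312 | 0.49946, 0.18937 |
| $\sigma_0(\lambda_2),\ \sigma_0(b^2)$ | 0.94081, 0.54023 | 0.98232, 0.74338 |
| $e_1,\ \Omega_1/W_{\max}$ | 0.02005, 0.03916 | 0.00951, 0.00742 |
| $e_0,\ \Omega_0/W_{\max}$ | 0.05428, 0.12366 | not used |

Accepting both parities at $T=0.35$ gives $\epsilon=0.04605$ and $P_{\rm s}=0.1628$.

For the passive optimum, $\lambda=0.2$ and $z=3.8$. Then $\epsilon_1(\lambda)=0.006622$, $\epsilon_0(\lambda)=0.019607$, $p_1=0.16470$ and $\theta=0.94208$. These give $\bar\epsilon(1)=0.017468$, $\bar\epsilon(0.942)=0.017336$ and $\theta p_1=0.1552$. The three entries of Eq. (25) are 0.98154, 0.98224 and 0.98348.
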